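# THE CLOSED GRAPH THEOREM IS NOT PROVABLE IN HYPERARITHMETIC ANALYSIS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known classifications of the Closed Graph Theorem assume that the graph comes with a dense sequence of points. In this form the theorem is Weihrauch equivalent to discrete choice and provable in $\mathsf{ACA}_0$. In applications, however, the graph is usually given by equations. We show that the theorem is then of a different nature. Its Weihrauch degree is that of unique choice on Baire space. It is false in the $\omega$-model of arithmetical sets and in the $\omega$-model of hyperarithmetical sets, so it is not provable in $\mathsf{WKL}_0$, $\mathsf{ACA}_0$ or $\Sigma^1_1\text{-}\mathsf{DC}_0$. This holds for Hilbert space. It also holds for a standard consequence that does not mention closed sets, the Range Inclusion Theorem for bounded operators on $\ell_1$. On the other hand, both theorems are provable in $\mathsf{ATR}_0$ and are $\Pi^1_1$-conservative over $\mathsf{RCA}_0$. They are equivalent to none of the five standard systems of reverse mathematics, even over $\mathsf{ACA}_0$.

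*Key words and phrases.* Computable analysis, reverse mathematics, Weihrauch degrees, hyperarithmetic analysis, automatic continuity.

## §1. Introduction.

This paper asks how strong the Closed Graph Theorem is when the graph is known only to be closed.

### 1.1. Positive and negative information on graphs.

Brattka and Gherardi [2] classify a theorem by the Weihrauch degree of the operation that leads from its hypothesis to its conclusion. For operators on $\ell_2$ they find that the Inverse Mapping, Open Mapping, Closed Graph and Uniform Boundedness Theorems all have the degree of discrete choice $\mathsf{C}_\mathbb{N}$. In particular, computable instances have computable solutions. Reverse mathematics gives a similar impression. Brown and Simpson [4] prove the Open Mapping Theorem in a system $\mathsf{RCA}_0^+$ that lies below $\mathsf{ACA}_0$ and is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$.

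Both classifications reach the Closed Graph Theorem through *positive* information. The graph comes with a dense sequence, so it is itself a separable Banach space to which the Inverse Mapping Theorem applies.

This is seldom the situation in which the theorem is used. One usually knows equations that cut out the graph, and one knows that they have exactly one solution for each argument. This is *negative* information. It is also the standard coding of closed sets in reverse mathematics. Finding a dense sequence in a closed set requires $\Pi^1_1\text{-}\mathsf{CA}_0$ in general [3], so the textbook proof gives only this upper bound.

### 1.2. Theorems in functional analysis.

We consider the following statements. All spaces are separable real Banach spaces, and closed sets are given by negative information.

- **(CGT⁻)** If $G\subseteq X\times Y$ is a closed linear subspace and for each $x$ there is exactly one $y$ with $(x,y)\in G$, then $G$ is the graph of a bounded linear operator (Closed Graph Theorem).
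- **(RIT)** If $A:X\to Z$ and $B:Y\to Z$ are bounded linear operators, $B$ is injective and $\operatorname{range}(A)\subseteq\operatorname{range}(B)$, then $A=BC$ for a bounded linear operator $C$ (Range Inclusion Theorem, compare Douglas [5]).
- **(CST)** If a Banach space is the algebraic direct sum of closed subspaces $U$ and $V$, then the projection onto $U$ along $V$ is a bounded linear operator (Complementary Subspace Theorem).

Over $\mathsf{RCA}_0$ the first statement implies the other two. One applies it to $\{(x,y):Ax=By\}$ and to $\{(z,u):u\in U,\ z-u\in V\}$, respectively.

The statement $\mathsf{RIT}$ involves only bounded operators, so our results about it do not depend on any choice of coding for closed sets. Its special case $A=\mathrm{id}$ is the Inverse Mapping Theorem.

### 1.3. Unique choice and hyperarithmetic models.

Our main result is Theorem 5.1. It provides computable operators $A,B:\ell_1\to\ell_1$ with the following properties inside the $\omega$-model $\mathrm{HYP}$ of hyperarithmetical sets: $B$ is injective, its range contains the range of $A$, and $B^{-1}A$ is unbounded. The same operators work in the $\omega$-model $\mathrm{ARITH}$ of arithmetical sets. For $\mathsf{CGT}^-$ there is also a counterexample in Hilbert space. Hence no theory that holds in $\mathrm{HYP}$ proves any of the three statements.

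The idea is to run a Hamel basis construction along the hyperarithmetic hierarchy and to make it closed and linear. Each basis vector is paired with a certificate, namely the part of the construction that produced it. Certificates are paths through a computable tree, and we turn paths into vectors by regarding them as flows. A closed subspace also contains infinite linear combinations. The basis therefore has to stay independent for infinite sums, and we maintain this through all limit stages.

The other results locate the three statements from above, and determine the Weihrauch degree. Figure 1 gives a summary.

| information on the graph | Weihrauch degree on $\ell_2$ | solutions of computable instances | provable in $\mathsf{ACA}_0$ | provable in $\Sigma^1_1\text{-}\mathsf{DC}_0$ | provable in $\mathsf{ATR}_0$ |
|---|---|---|---|---|---|
| positive [2, 4] | $\mathsf{C}_\mathbb{N}$ | computable | yes | yes | yes |
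| negative | $\mathsf{UC}_{\mathbb{N}^\mathbb{N}}$ | cofinal in $\mathrm{HYP}$ | no | no | yes |

FIGURE 1. The two forms of the Closed Graph Theorem

### 1.4. Related approaches.

Several ingredients have predecessors.

- **Trees in Banach spaces.** Humphreys and Simpson [7] use trees to build subspaces of $\ell_1$, and show that the existence of weak-$*$ closures requires $\Pi^1_1\text{-}\mathsf{CA}_0$. Saint Raymond [11] shows that ranges of injective operators can have arbitrarily high Borel class. This is the descriptive set theoretic counterpart of Section 4.
- **Definable bases.** Miller [9] constructs a co-analytic Hamel basis in the constructible universe by letting each basis element code its own construction. Section 5 uses this idea at the hyperarithmetic level. The additional task there is to obtain a closed linear graph.
- **Automatic continuity.** Section 6 combines the classical gliding hump argument with a form of Kreisel's selection theorem [10]. Section 7 adapts the category argument by which linear operators are bounded in Solovay's model, see Wright [15].

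Simpson [12] asked whether the Open Mapping Theorem is provable in $\mathsf{RCA}_0$ or $\mathsf{WKL}_0$. That question concerns positive information, and we do not address it here.

## §2. Weihrauch reducibility, trees and $\omega$-models.

We refer to [2, 14] for computable analysis and to [13] for reverse mathematics.

A *rational vector* of a Banach space is a rational linear combination of its given fundamental sequence. A *name* of $x$ is a sequence $(r_n)$ of rational vectors with $\|x-r_n\|\le2^{-n}$. We write $\mathcal{A}_-(X)$ for the closed subsets of $X$, represented by enumerations of balls that exhaust the complement. Its computable elements are the *co-c.e. closed* sets. By $\mathcal{C}(X,Y)$ we denote the represented space of continuous functions. A linear operator in it can be computed from its values on the rational vectors together with a bound on its norm.

Trees are subtrees of $\mathbb{N}^{<\mathbb{N}}$, and paths are infinite. *Unique choice* $\mathsf{UC}_{\mathbb{N}^\mathbb{N}}$ is the problem of finding the path of a tree that has exactly one path [1].

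FACT 2.1 (Kihara, Marcone and Pauly [8]). *The following problem is Weihrauch equivalent to $\mathsf{UC}_{\mathbb{N}^\mathbb{N}}$. Given two sequences of trees such that for each $n$ exactly one of the two $n$-th trees has a path, find the set of those $n$ for which the first tree has a path.*

The next fact is the usual normal form with least Skolem functions, see [13, Lemma V.5.4] and its proof.

FACT 2.2 (Normal form). *For each arithmetical formula $\theta(a,V)$ there is a computable tree whose paths $P$ correspond bijectively to the pairs $(a,V)$ that satisfy $\theta$. Here $a=P(0)$, the set $V$ is uniformly computable from $P$, and $P$ is uniformly arithmetical in $(a,V)$.*

We also use Theorems V.8.3 and V.5.2 of [13].

FACT 2.3 (Transfinite recursion). *$\mathsf{ATR}_0$ proves $\Sigma^1_1$ choice. Over $\mathsf{RCA}_0$, each of the following is equivalent to $\mathsf{ATR}_0$.*

1. *If $\theta$ is arithmetical and for each $n$ there is at most one $V$ with $\theta(n,V)$, then $\{n:(\exists V)\,\theta(n,V)\}$ exists.*
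2. *For each sequence of trees with at most one path each, the set of indices of the trees that have a path exists.*

We identify an $\omega$-model of $\mathsf{RCA}_0$ with a Turing ideal $M$. A vector *lies in* $M$ if it has a name in $M$. Membership in a closed set is an arithmetical property of names, so it has the same meaning inside and outside of $M$. The ideal $\mathrm{ARITH}$ is a model of $\mathsf{ACA}_0$, and $\mathrm{HYP}$ is a model of $\Sigma^1_1\text{-}\mathsf{DC}_0$ [13, Section VIII.4].

## §3. Trees and flows.

In this section we represent paths by vectors. Let $p\in\{1,2\}$. We index the unit vectors $e_\sigma$ of $\ell_p$ by the non-empty strings $\sigma$, and we write $\sigma^-$ for $\sigma$ without its last entry. For $P\in\mathbb{N}^\mathbb{N}$ put
$$u(P):=\sum_{d\ge1}2^{-d}e_{P|d}.$$
The norm of $u(P)$ is positive and does not depend on $P$.

DEFINITION 3.1 (Flows). Let $\mathcal{T}$ be a tree. Define $D:\ell_1\to\ell_1$ by $De_\sigma:=e_\sigma-2e_{\sigma^-}$ if $\sigma\in\mathcal{T}$ and $|\sigma|\ge2$, and by $De_\sigma:=e_\sigma$ otherwise. Let $F_1(\mathcal{T}):=\ker D$.

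Let $F_2(\mathcal{T})$ be the set of all $y\in\ell_2$ that vanish outside $\mathcal{T}$ and satisfy, for all non-empty $\sigma$ and all $n$,
$$\sum_m y(\sigma m)^2=\tfrac14\,y(\sigma)^2,\qquad y(\sigma n)\bigl(y(\sigma)-2y(\sigma n)\bigr)=0.$$

We have $\|D\|\le3$. A vector $y\in\ell_1$ is in $F_1(\mathcal{T})$ exactly if it vanishes outside $\mathcal{T}$ and $y(\sigma)=2\sum_my(\sigma m)$ for all non-empty $\sigma$.

Both $D$ and negative information on $F_p(\mathcal{T})$ can be computed from $\mathcal{T}$. For $p=2$ this is because the norm of the restriction of $y$ to a decidable set of coordinates is computable.

Call $y\in\ell_p$ a *path sum* if
$$y=\sum_ac_a\,u(P_a),$$
where $c\in\ell_p$ and, whenever $c_a\ne0$, the sequence $P_a$ is a path of $\mathcal{T}$ with $P_a(0)=a$. Then $c_a=2y(\langle a\rangle)$.

LEMMA 3.2 (Flows). *Let $\mathcal{T}$ be a tree and $p\in\{1,2\}$.*

1. *Every path sum is in $F_p(\mathcal{T})$, and every element of $F_2(\mathcal{T})$ is a path sum.*
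2. *If $y\in F_p(\mathcal{T})$ and $y(\sigma)\ne0$, then each name of $y$ computes a path of $\mathcal{T}$ through $\sigma$.*
3. *Let $M$ be a Turing ideal such that for each $a$ at most one path of $\mathcal{T}$ in $M$ starts with $a$. Then every $y\in F_p(\mathcal{T})$ that lies in $M$ is a path sum of paths in $M$.*

PROOF. 1. Path sums satisfy the defining equations. If $y\in F_2(\mathcal{T})$, then each child of $\sigma$ has value $0$ or $y(\sigma)/2$. The first equation shows that exactly one child has non-zero value if $y(\sigma)\neq0$, and that none has otherwise. Hence $y$ is a path sum.

2. If $y(\sigma)\ne0$, then $\sigma\in\mathcal{T}$ and some child of $\sigma$ has non-zero value. Such a child can be found by a search. Repeating the search yields a path.

3. By 2., every string in the support of $y$ is an initial segment of a path in $M$. For each $a$ there is at most one such path starting with $a$. Thus each string has at most one child in the support, and the equations force the values to be halved at each step along the path. ⊣

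Next we let the paths carry vectors of a computable Banach space $X$.

DEFINITION 3.3 (Labelled trees). A *labelled tree* is a computable tree $\mathcal{T}$ with a computable assignment of rational vectors $r(\sigma)\in X$ to its non-empty nodes, such that $r(\sigma)=0$ for $|\sigma|=1$ and
$$\|r(\sigma)-r(\sigma^-)\|\le2^{2-\sigma(0)-|\sigma|}\quad\text{for }|\sigma|\ge2.$$
For a path $P$ we put $x(P):=\lim_dr(P|d)$.

It follows that $\|x(P)\|\le2^{1-P(0)}$.

LEMMA 3.4 (Evaluation). *Let $\mathcal{T}$ be a labelled tree. There is a computable map $E:F_p(\mathcal{T})\to X$ such that*
$$E\Bigl(\sum_ac_au(P_a)\Bigr)=\sum_ac_a\,x(P_a)$$
*for all path sums. For $p=1$ it is the restriction of a computable bounded linear operator $E:\ell_1\to X$. In both cases the set*
$$G(\mathcal{T}):=\{(x,y):y\in F_p(\mathcal{T})\text{ and }E(y)=x\}$$
*is co-c.e. closed.*

PROOF. For $p=1$ let $Ee_\sigma:=2^{|\sigma|}(r(\sigma)-r(\sigma^-))$ if $\sigma\in\mathcal{T}$ and $|\sigma|\ge2$. Let $Ee_\sigma:=0$ otherwise. Then $\|E\|\le4$, and $Eu(P)$ is a telescoping sum with value $x(P)$.

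For $p=2$ the formula defines $E$ on all of $F_2(\mathcal{T})$, by Lemma 3.2. The terms with $a\ge n$ contribute at most $2^{3-n}\|y\|$. For each $a<n$ we can verify either that $|c_a|$ is below a prescribed bound or that $c_a\neq0$. In the second case we can compute $P_a$ from $y$, and hence $x(P_a)$. So $E$ is computable.

Finally, we can recognize that $(x,y)\notin G(\mathcal{T})$ by waiting until either $y$ is seen to be outside $F_p(\mathcal{T})$, or the algorithm for $E$ yields an approximation on input $y$ that is incompatible with $x$. ⊣

## §4. Unique Choice and the Closed Graph Theorem.

We first determine the uniform computational content of our statements.

DEFINITION 4.1 (Closed Graph Theorem and Range Inclusion Theorem). For computable Banach spaces $X,Y$ we define
$$\mathsf{CGT}^-_{X,Y}:\subseteq\mathcal{A}_-(X\times Y)\to\mathcal{C}(X,Y),\quad\operatorname{graph}(T)\mapsto T$$
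on the graphs of bounded linear operators. We define
$$\mathsf{RIT}_{\ell_1}:\subseteq\mathcal{C}(\ell_1,\ell_1)^2\to\mathcal{C}(\ell_1,\ell_1),\quad(A,B)\mapsto B^{-1}A$$
on the pairs of bounded linear operators with $B$ injective and $\operatorname{range}(A)\subseteq\operatorname{range}(B)$.

The first operation differs from the one in [2, Definition 5.7] only in that $\mathcal{A}_-$ replaces $\mathcal{A}_+$.

THEOREM 4.2 (Weihrauch degree). *For all computable Banach spaces $X,Y$ we have*
$$\mathsf{CGT}^-_{X,Y}\le_{\mathrm W}\mathsf{UC}_{\mathbb{N}^\mathbb{N}}\equiv_{\mathrm W}\mathsf{CGT}^-_{\ell_2,\ell_2}\equiv_{\mathrm W}\mathsf{RIT}_{\ell_1}.$$

PROOF. Let $G=\operatorname{graph}(T)$ be given, and let $(x_i)$ and $(y_j)$ list the rational vectors of $X$ and $Y$. There is exactly one sequence of vectors $(w_i)$ with $(x_i,w_i)\in G$ for all $i$, namely $w_i=Tx_i$. We can quantify existentially over names of this sequence. Hence the sets
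$$\{(i,j,m):\|Tx_i-y_j\|<2^{-m}\}\quad\text{and}\quad\{k:(\forall i)\ \|Tx_i\|\le k\|x_i\|\}$$
and their complements are $\Sigma^1_1$, uniformly in the name of $G$. By Fact 2.1 one application of $\mathsf{UC}_{\mathbb{N}^\mathbb{N}}$ yields both sets, and together they compute $T$.

Negative information on $\{(x,y):Ax=By\}$ is computable from $A$ and $B$. So $\mathsf{RIT}_{\ell_1}\le_{\mathrm W}\mathsf{CGT}^-_{\ell_1,\ell_1}\le_{\mathrm W}\mathsf{UC}_{\mathbb{N}^\mathbb{N}}$.

Conversely, let $\mathcal{T}$ be a tree with a unique path $P$. We may assume that $P(0)=0$. Let $\xi(x)$ denote the first coordinate of $x\in\ell_p$. By Lemma 3.2 we have $F_p(\mathcal{T})=\mathbb{R}\,u(P)$. Thus
$$\{(x,y):y\in F_2(\mathcal{T})\text{ and }2y(\langle0\rangle)=\xi(x)\}$$
is the graph of the operator $x\mapsto\xi(x)u(P)$ on $\ell_2$. We can compute negative information on this graph from $\mathcal{T}$, and the operator computes $u(P)$ and hence $P$.

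For $\ell_1$ we use the operators
$$Ax:=(\xi(x),0),\qquad By:=(2y(\langle0\rangle),Dy)\tag{4.1}$$
with values in $\mathbb{R}\oplus\ell_1\cong\ell_1$. Then $B$ is injective and $B^{-1}Ax=\xi(x)u(P)$. ⊣

Unique paths of computable trees are hyperarithmetical, and every hyperarithmetical set is computable from such a path [10]. This gives the non-uniform content of the theorems.

COROLLARY 4.3. *Every computable instance of $\mathsf{CGT}^-_{\ell_2,\ell_2}$ or $\mathsf{RIT}_{\ell_1}$ has a hyperarithmetical solution. For each hyperarithmetical set, both problems have a computable instance whose solution computes that set.*

## §5. Hyperarithmetic models and the Range Inclusion Theorem.

Corollary 4.3 does not by itself imply any unprovability. The instances in its proof satisfy the hypothesis of the theorem only in those models that already contain the solution. We need an instance that satisfies the hypothesis inside the model and has no solution at all.

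THEOREM 5.1 (Hyperarithmetic counterexample). *Let $X$ be an infinite-dimensional computable Banach space and let $p\in\{1,2\}$. There is a co-c.e. closed set $G\subseteq X\times\ell_p$ such that the following hold in both $\mathrm{ARITH}$ and $\mathrm{HYP}$.*

1. *$G$ is a linear subspace.*
2. *For each $x\in X$ there is exactly one $y$ with $(x,y)\in G$.*
3. *For each $k$ there is a pair $(x,y)\in G$ with $\|y\|>k\|x\|$.*

*For $p=1$ there are computable bounded linear operators $A:X\to X\oplus\ell_1$ and $B:\ell_1\to X\oplus\ell_1$ with $G=\{(x,y):Ax=By\}$, and $B$ is injective in both models.*

We fix $X$ and $p$ for the rest of the section.

Let $L$ be a computable linear order on $\mathbb{N}$ whose largest well-ordered initial segment has type $\omega_1^{\mathrm{CK}}$. Such an order exists by Harrison [6]. Define a computable linear order $\prec$ on $\mathbb{N}$ by
$$\langle l,n\rangle\prec\langle l',n'\rangle\iff l<_Ll'\ \text{ or }\ (l=l'\text{ and }n<n').$$
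Let $W$ be its largest well-ordered initial segment. The symbols $<$ and $\le$ keep their numerical meaning, and the interplay of the two orders will matter. We use a pairing function with $m\le\langle e,m\rangle$.

For $V\subseteq\mathbb{N}$ let $V_b$ be the $b$-th column of $V$. Let $V_{\prec a}$ be the set obtained by deleting all columns other than those with $b\prec a$, and define $V_{\preceq a}$ in the same way.

We regard each column as a join of two halves. The second half of $V_b$ is meant to code a name of a vector $x_b\in X$ with $\|x_b\|\le2^{-b}$. If it does not, we read $x_b=0$.

A *coefficient vector* is an element $c\in\ell_p$ with $c_b=0$ whenever $x_b=0$. It is *below* $a$ if it is supported in $\{b:b\prec a\}$, and it is *simple* if it is rational and finitely supported. We write
$$[c]:=\sum_bc_bx_b.$$
Closed balls of $\ell_p$ are compact in the topology of coordinatewise convergence. The map $c\mapsto[c]$ is continuous on them in this topology, since $\sum_b\|x_b\|<\infty$. We refer to these two facts as *compactness*.

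We associate two objects with $V$ and $a$.

- $S_a$ is the set of all $[c]$ with $c$ below $a$.
- $\delta_a$ is the infimum of $1$ and of all numbers $\|[c]\|$, where $c$ is simple and below $a$, $\|c\|\le1$, and $|c_b|>2^{-a}$ for some $b\le a$.

By compactness, $v\in S_a$ holds exactly if there is a $k$ such that $v$ can be approximated arbitrarily well by vectors $[c]$ with $c$ simple, below $a$ and of norm at most $k$. So membership in $S_a$ and the number $\delta_a$ are uniformly arithmetical in the data.

DEFINITION 5.2 (Hierarchies). For $a=\langle l,\langle e,m\rangle\rangle$ let $\Theta(a,V)$ be the join of the Turing jump of $V_{\prec a}$ with a name of the following vector $x_a$.

Suppose that $\delta_a>0$ and that the $e$-th Turing functional with oracle $V_{\prec\langle l,m\rangle}$ computes a name of a vector $v\notin S_a$. Then $x_a:=2^{-n}v$, named by scaling the name of $v$, where $n$ is least such that
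$$\|x_a\|\le2^{-a-2}\delta_a.\tag{5.1}$$
In all other cases $x_a:=0$, with a fixed name.

A set $V$ is a *hierarchy up to* $a$ if $V_b=\Theta(b,V)$ for all $b\preceq a$ and all other columns of $V$ are empty.

The operator $\Theta$ is arithmetical, and $\Theta(a,V)$ depends only on $V_{\prec a}$. So recursion along $W$ defines a set $H$ with $H_a=\Theta(a,H)$ for all $a\in W$. From now on $x_a$, $S_a$ and $\delta_a$ refer to $H$.

LEMMA 5.3 (Independence). *If $c\ne0$ is a coefficient vector supported in $W$, then $[c]\ne0$. Moreover, $\delta_a>0$ for all $a\in W$.*

PROOF. We prove the first claim for coefficient vectors supported in an initial segment $I$ of $W$, by induction on the order type of $I$. The empty segment is trivial.

Suppose that $I$ has a last element $a$ and that $[c]=0$. If $c_a\neq0$, then $x_a\neq0$ and $x_a\in S_a$, contrary to Definition 5.2. Thus $c_a=0$, and the induction hypothesis gives $c=0$.

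Now suppose that $I$ has no last element. Let $c\neq0$ be supported in $I$, with $\|c\|\le1$. Choose $a$ with $c_a\neq0$, and choose $k>a$ with $|c_a|>2^{-k}$. Only finitely many elements of $I$ are numerically smaller than $k$. So there is an $\alpha\in I$ that lies $\prec$-above all of them. In particular, $a\prec\alpha$. By the induction hypothesis,
$$w:=\sum_{b\prec\alpha}c_bx_b\ne0.$$

Let $\beta\in I$ with $\beta\succeq\alpha$. Then $\beta\ge k$, so $a\le\beta$ and $|c_a|>2^{-\beta}$. The restriction of $c$ to $\{b:b\prec\alpha\}$ is therefore a limit of simple vectors that are admitted in the definition of $\delta_\beta$. Hence $\delta_\beta\le\|w\|$. By (5.1),
$$\Bigl\|\sum_{\beta\succeq\alpha}c_\beta x_\beta\Bigr\|\le\sum_\beta2^{-\beta-2}\|w\|\le\tfrac12\|w\|.$$
It follows that $\|[c]\|\ge\frac12\|w\|>0$. This completes the induction.

If $\delta_a=0$ for some $a\in W$, then compactness yields a coefficient vector $c$ below $a$ with $[c]=0$ and $|c_b|\ge2^{-a}$ for one of the finitely many $b\le a$. This contradicts the first claim. ⊣

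Let $J$ be a non-empty initial segment of the well-ordered part of $L$. Put
$$I:=\{\langle l,n\rangle:l\in J,\ n\in\mathbb{N}\},\qquad M_J:=\{U:U\le_{\mathrm T}H_{\prec a}\text{ for some }a\in I\}.$$
Then $I$ is an initial segment of $W$ without a last element.

LEMMA 5.4 (Models). *The following hold.*

1. *$M_J$ is a Turing ideal that is closed under the jump.*
2. *If $a\in I$, then $H_{\preceq a}$ is the only hierarchy up to $a$, and it lies in $M_J$. If $a\notin I$, then no hierarchy up to $a$ lies in $M_J$.*
3. *Both $\mathrm{ARITH}$ and $\mathrm{HYP}$ are of the form $M_J$.*

PROOF. 1. If $a\prec b$ are in $I$, then $H_{\prec b}$ computes the jump of $H_{\prec a}$.

2. By transfinite induction, a hierarchy up to $a$ agrees with $H$ in all columns $b\in W$ with $b\preceq a$. This proves the first statement. If $a\notin I$, then a hierarchy up to $a$ therefore computes the jump of $H_{\prec b}$ for every $b\in I$. So it is not computable from any of these sets.

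3. For $a\in W$ the set $H_{\prec a}$ is defined by arithmetical recursion along a computable well-order. Hence it is hyperarithmetical, and it is arithmetical if that well-order is finite. Conversely, it computes the iterated jump along that well-order. Thus $M_J=\mathrm{ARITH}$ if $J$ consists of the least element of $L$. If $J$ is the whole well-ordered part of $L$, then the well-orders in question have all computable order types, and $M_J=\mathrm{HYP}$. ⊣

PROOF OF THEOREM 5.1. Apply Fact 2.2 to the arithmetical formula "$V$ is a hierarchy up to $a$, and the vector stored in $V_a$ is non-zero".

We turn the resulting tree into a labelled tree. A node of length $d\ge2$ that starts with $a$ additionally guesses, in its last entry, the term with index $a+d$ of the name stored in $V_a$. This guess is its label. Nodes of length $1$ have label $0$. We discard a node as soon as it contains a guess that is seen to be wrong, so the paths still correspond bijectively to the hierarchies.

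Along every path, the labels at lengths $d-1$ and $d$ differ by at most $3\cdot2^{-a-d}$. For $d=2$ this uses (5.1). A computable test can accept all differences up to this bound and reject all differences above $4\cdot2^{-a-d}$. Discarding the rejected nodes and their extensions removes no path. We obtain a labelled tree $\mathcal{T}$, and we put $G:=G(\mathcal{T})$. This set is co-c.e. closed by Lemma 3.4.

We prove 1.–3. in every model $M=M_J$. By Lemma 5.4, the paths of $\mathcal{T}$ in $M$ are as follows. There is one path $P_a$ for each $a\in I$ with $x_a\ne0$. It starts with $a$ and satisfies $x(P_a)=x_a$. There are no other paths in $M$. By Lemmas 3.2 and 3.4, a pair of vectors in $M$ belongs to $G$ exactly if it has the form
$$\Bigl([c],\ \sum_ac_a\,u(P_a)\Bigr)\tag{5.2}$$
for a coefficient vector $c$ supported in $I$.

*Linearity and uniqueness.* The pairs (5.2) are closed under linear combinations, which proves 1. By Lemma 5.3 the first component determines $c$, and hence the second component.

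*Existence.* Let $x$ lie in $M$. There are $l\in J$ and $e,m$ such that the $e$-th functional computes a name of $x$ from $H_{\prec\langle l,m\rangle}$. Put $a:=\langle l,\langle e,m\rangle\rangle\in I$. Since $\delta_a>0$, either $x\in S_a$ or $x$ is a multiple of $x_a$. So $x=[c]$ for a unique coefficient vector $c$ supported in $\{b:b\preceq a\}$.

Fix $k\ge\|c\|$. Arithmetically in $H_{\preceq a}$ we can find a sequence of simple coefficient vectors $c^n$, supported in the same set and of norm at most $k$, with $[c^n]\to x$. By compactness and uniqueness they converge to $c$ in each coordinate. Hence the coordinates of $c$ are arithmetical in $H_{\preceq a}$. The paths $P_b$ with $b\preceq a$ are uniformly arithmetical in $H_{\preceq a}$ as well. Therefore $y:=\sum_bc_bu(P_b)$ has a name that is arithmetical in $H_{\preceq a}$. So $y$ lies in $M$ and $(x,y)\in G$. This completes the proof of 2.

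*Unboundedness.* All rational vectors of $X$ lie in $M$, and $X$ is infinite-dimensional. By 2., there are thus infinitely many $a\in I$ with $x_a\neq0$. For these $a$ the pair $(x_a,u(P_a))$ lies in $M$ and belongs to $G$. We have $\|x_a\|\le2^{-a}$, while $\|u(P_a)\|$ is a positive constant. This proves 3.

Finally, for $p=1$ put $Ax:=(x,0)$ and $By:=(Ey,Dy)$. Then $G=\{(x,y):Ax=By\}$. If $y$ lies in $M$ and $By=0$, then $(0,y)\in G$, so $y=0$. ⊣

COROLLARY 5.5 (Unprovability). *Each of the following is false in $\mathrm{ARITH}$ and in $\mathrm{HYP}$: the statement $\mathsf{CGT}^-$ for $X=Y=\ell_2$, the statement $\mathsf{CST}$ for $\ell_2$, and the statement $\mathsf{RIT}$ for $X=Y=Z=\ell_1$. None of them is provable in $\mathsf{WKL}_0$, $\mathsf{ACA}_0$ or $\Sigma^1_1\text{-}\mathsf{DC}_0$, even with full induction.*

PROOF. For $\mathsf{CGT}^-$ take $X=\ell_2$ and $p=2$. For $\mathsf{RIT}$ take $X=\ell_1$ and $p=1$. For $\mathsf{CST}$ observe that in both models $\ell_2\times\ell_2$ is the algebraic direct sum of $G$ and $\{0\}\times\ell_2$. The projection onto $G$ maps $(x,0)$ to the pair $(x,y)\in G$, so it is unbounded. ⊣

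## §6. Transfinite recursion and the Closed Graph Theorem.

We now prove $\mathsf{CGT}^-$ in $\mathsf{ATR}_0$. Uniqueness plays no role until the last step.

Call a closed linear subspace $G\subseteq X\times Y$ *total* if for each $x$ there is a $y$ with $(x,y)\in G$. Let $(q_i)$ enumerate the rational vectors of $X$ of norm less than $1$, with $q_0=0$. A *bounded net* in $G$ is a sequence of pairs $(x_i,y_i)\in G$ such that $\|x_i-q_i\|<1/3$ for all $i$ and the norms $\|y_i\|$ have a common bound $k$.

LEMMA 6.1 (Bounded nets). *The following is provable in $\mathsf{RCA}_0$. If $G$ has a net bounded by $k$, then for each $x$ with $\|x\|<1$ there is a $y$ with $(x,y)\in G$ and $\|y\|\le2k$. If, in addition, $y$ is always unique, then $G$ is the graph of a bounded linear operator.*

PROOF. Every vector of norm less than $1$ has distance less than $1/2$ from some $x_i$, and such an $i$ can be found by a search. By recursion we obtain $i_0,i_1,\dots$ with
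$$\Bigl\|x-\sum_{j<n}2^{-j}x_{i_j}\Bigr\|<2^{-n}\quad\text{for all }n.$$
Let $y:=\sum_j2^{-j}y_{i_j}$. Then $\|y\|\le2k$, and $(x,y)\in G$ because $G$ is a closed subspace.

The construction is uniform in $x$. After scaling, it therefore provides the sequence of values on all rational vectors. If values are unique, this sequence is linear and codes an operator of norm at most $2k$. The graph of this operator is contained in $G$, and hence equal to $G$. ⊣

The next lemma is a form of Kreisel's selection theorem. We include a proof in order to make clear that $\mathsf{ATR}_0$ suffices.

LEMMA 6.2 (Selection). *The following is provable in $\mathsf{ATR}_0$. If $\psi$ is $\Pi^1_1$ and $(\forall k)(\exists i)\,\psi(k,i)$, then there is a function $g$ with $(\forall k)\,\psi(k,g(k))$.*

PROOF. Choose non-empty trees $\mathcal{T}_{k,i}$ that are well-founded exactly if $\psi(k,i)$ holds.

Let $\mathcal{S}$ be the following tree. Apart from a root $\rho$, its nodes are the tuples $(k;\sigma_0,\dots,\sigma_{n-1})$ with $\sigma_i\in\mathcal{T}_{k,i}$ and $|\sigma_i|=n-1-i$. The tuples with $n=0$ are the children of $\rho$. A child of any other node extends each component by one entry and appends the empty string as a new component.

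A path of $\mathcal{S}$ would give, for some $k$, paths of all trees $\mathcal{T}_{k,i}$. So $\mathcal{S}$ is well-founded. Its Kleene–Brouwer order $\sqsubset$ is a well-order in which children precede their parents. By transfinite recursion define, for $s\in\mathcal{S}$,
$$\mathcal{T}^s_{k,i}:=\{\sigma\in\mathcal{T}_{k,i}:\text{for each }t\sqsubset s\text{, some child of }\sigma\text{ is in }\mathcal{T}^t_{k,i}\}.$$
These sets decrease as $s$ increases. By transfinite induction, all nodes on a path of $\mathcal{T}_{k,i}$ belong to all of them. It thus suffices to show that for each $k$ there is an $i$ such that the empty string is not in $\mathcal{T}^\rho_{k,i}$. We then let $g(k)$ be the least such $i$.

Suppose that this fails for $k$. Call $s$ *bad* if there is a node $t=(k;\sigma_0,\dots,\sigma_{n-1})\sqsubset s$ with $\sigma_i\in\mathcal{T}^s_{k,i}$ for all $i<n$. The root is bad, as the node with $n=0$ shows. Let $s$ be the least bad node, with witness $t$. Each $\sigma_i$ has a child in $\mathcal{T}^t_{k,i}$, and the empty string is in $\mathcal{T}^t_{k,n}$ by our assumption. These strings form a child of $t$, which shows that $t$ is bad. This contradicts $t\sqsubset s$. ⊣

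THEOREM 6.3 (Provability). *$\mathsf{ATR}_0$ proves that every total closed subspace has a bounded net. Hence it proves $\mathsf{CGT}^-$, $\mathsf{RIT}$ and $\mathsf{CST}$.*

PROOF. Let $G$ be total. Let $\psi(k,i)$ be the $\Pi^1_1$ statement that no pair $(x,y)\in G$ satisfies $\|x-q_i\|<1/3$ and $\|y\|\le k$. If there is a $k$ such that $\psi(k,i)$ fails for all $i$, then $\Sigma^1_1$ choice yields a bounded net.

Otherwise Lemma 6.2 yields a function $g$ with $\psi(k,g(k))$ for all $k$. By totality and $\Sigma^1_1$ choice there is a sequence $(w_i)$ with $(q_i,w_i)\in G$. Recursively choose integers
$$k_n\ge5^n\Bigl(n+\sum_{j<n}5^{-j}\|w_{i_j}\|\Bigr)$$
and put $i_n:=g(k_n)$. Let $x:=\sum_n5^{-n}q_{i_n}$. By totality there is a $y$ with $(x,y)\in G$. Choose $n\ge\|y\|$ and consider
$$(x',y'):=5^n\Bigl((x,y)-\sum_{j<n}5^{-j}(q_{i_j},w_{i_j})\Bigr)\in G.$$
Then $\|y'\|\le k_n$ and $\|x'-q_{i_n}\|\le1/4$. This contradicts $\psi(k_n,i_n)$. ⊣

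An exact reversal is obtained if one has to tell which members of a sequence satisfy the hypothesis of the theorem.

THEOREM 6.4 (Sequential forms). *The following are equivalent over $\mathsf{RCA}_0$.*

1. *$\mathsf{ATR}_0$.*
2. *For each sequence $(G_n)$ of closed subspaces of $X\times Y$ that are graphs of partial maps, the set $\{n:G_n\text{ is total}\}$ exists.*
3. *For all sequences $(A_n)$, $(B_n)$ of bounded linear operators on $\ell_1$ with every $B_n$ injective, the set $\{n:\operatorname{range}(A_n)\subseteq\operatorname{range}(B_n)\}$ exists.*

PROOF. Assume 1., and let $(x_i)$ and $(y_j)$ list the rational vectors. By Theorem 6.3, $G_n$ is total exactly if there are a sequence $(w_i)$ and a number $k$ with $(x_i,w_i)\in G_n$ and $\|w_i\|\le k\|x_i\|$ for all $i$. There is at most one such sequence of vectors. We code it by the set $\{(i,j,m):\|w_i-y_j\|<2^{-m}\}$. Being the code of such a sequence is an arithmetical property, so 2. follows from Fact 2.3.

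Statement 3. is a special case of 2.

Assume 3., and let trees $\mathcal{T}_n$ with at most one path each be given. We may assume that all their non-empty nodes start with $0$. Define $A_n$ and $B_n$ from $\mathcal{T}_n$ by (4.1). The proof of Lemma 3.2 goes through in $\mathsf{RCA}_0$. It shows that $B_n$ is injective, and that $\operatorname{range}(A_n)\subseteq\operatorname{range}(B_n)$ holds exactly if $\mathcal{T}_n$ has a path. Now Fact 2.3 yields 1. ⊣

## §7. Generic models and the Closed Graph Theorem.

In this section we show that $\mathsf{CGT}^-$ itself does not reverse to $\mathsf{ATR}_0$, or even to $\mathsf{WKL}_0$.

A function $g:\mathbb{N}\to\mathbb{N}$ is *generic* over a countable model $N$ of $\mathsf{RCA}_0$ if it meets every dense set of strings that is arithmetically definable with parameters from $N$. We use three standard properties of Cohen forcing.

- The sets that are $\Delta^0_1$ definable from $g$ and parameters in $N$ again form a model of $\mathsf{RCA}_0$, see [4].
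- Finitely many successive generics form a generic tuple for the product forcing.
- An arithmetical statement holds of a generic tuple exactly if it is forced by initial segments of that tuple.

THEOREM 7.1 (Generic models). *Let $N_0$ be a countable model of $\mathsf{RCA}_0$. Let $g_n$ be generic over $N_n$, and let $N_{n+1}$ be the closure of $N_n\cup\{g_n\}$ under $\Delta^0_1$ definability. Then $M:=\bigcup_nN_n$ is a model of $\mathsf{RCA}_0+\mathsf{CGT}^-$.*

*If $N_0=\mathrm{ARITH}$ and we close under arithmetical definability instead, then $M$ is a model of $\mathsf{ACA}_0+\mathsf{CGT}^-$.*

PROOF. Let $G\subseteq X\times Y$ be a total closed subspace in the sense of $M$. Choose $n$ such that $X$, $Y$, $G$ and $(q_i)$ are coded in $N_n$. By Lemma 6.1 it suffices to find a bounded net in $M$.

For a function $h$ put $z(h):=\sum_j2^{-j}q_{h(j)}$. There is a $y$ in $M$ with $(z(g_n),y)\in G$. A name of $y$ has the form $\Phi(g_n,\dots,g_m)$, where $\Phi$ has parameters in $N_n$. In the first case $\Phi$ is a Turing functional, and in the second case it is an arithmetical operator. Choose $k>\|y\|$ and consider the arithmetical statement
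$$\Phi(h_n,\dots,h_m)\text{ names a vector }y'\text{ with }\|y'\|<k\text{ and }(z(h_n),y')\in G.$$
It holds of $(g_n,\dots,g_m)$, so it is forced by the initial segments of these functions of some length $l$.

For each $i$ let $g^i$ be $g_n$ with its value at $l$ replaced by $i$. The tuple $(g^i,g_{n+1},\dots,g_m)$ is generic over $N_n$ and has the same initial segments of length $l$. So the statement holds of it. Let $y^i$ be the vector that it names. The sequence $(y^i)$ lies in $M$, since it is obtained uniformly by means of $\Phi$.

We have $z(g^i)-z(g^0)=2^{-l}q_i$. Since $G$ is linear in $M$, it follows that
$$\bigl(q_i,\ 2^l(y^i-y^0)\bigr)\in G\quad\text{for all }i.$$
These pairs form a net bounded by $2^{l+1}k$. ⊣

COROLLARY 7.2 (Weakness). *The following hold.*

1. *$\mathsf{RCA}_0+\mathsf{CGT}^-$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$.*
2. *$\mathsf{RCA}_0+\mathsf{CGT}^-$ does not prove $\mathsf{WKL}_0$.*
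3. *$\mathsf{ACA}_0+\mathsf{CGT}^-$ does not prove that the $\omega$-th jump $\emptyset^{(\omega)}$ exists. In particular, it does not prove $\mathsf{ATR}_0$.*

PROOF. 1. The model $M$ has the same first-order part as $N_0$. So every $\Pi^1_1$ sentence that is false in $N_0$ is false in $M$.

2. Let $N_0$ consist of the computable sets. No generic tuple computes a set that separates a computably inseparable pair of c.e. sets. Hence $M$ is not a model of $\mathsf{WKL}_0$.

3. Use the second model of Theorem 7.1. Being the set $\emptyset^{(\omega)}$ is an arithmetical property. If $\Phi(g_0,\dots,g_m)$ had this property for an arithmetical operator $\Phi$, then some condition would force it. Membership in $\emptyset^{(\omega)}$ could then be read off from the forcing relation for $\Phi$ below that condition. This relation is arithmetical, which is a contradiction. ⊣

Together with Corollary 5.5 and Theorem 6.3, this gives the position of our three statements among the standard systems.

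COROLLARY 7.3 (Classification). *Let $P$ be one of $\mathsf{CGT}^-$, $\mathsf{RIT}$ and $\mathsf{CST}$. Then $\mathsf{ACA}_0+P$ is strictly stronger than $\mathsf{ACA}_0$ and strictly weaker than $\mathsf{ATR}_0$. The statement $P$ is equivalent to none of $\mathsf{RCA}_0$, $\mathsf{WKL}_0$, $\mathsf{ACA}_0$, $\mathsf{ATR}_0$ and $\Pi^1_1\text{-}\mathsf{CA}_0$, either over $\mathsf{RCA}_0$ or over $\mathsf{ACA}_0$.*

## §8. Conclusions.

We close with two remarks on how these results relate to the existing classifications.

### 8.1. Computable analysis.

The metatheorems of [2, Section 8] treat statements with a co-c.e. closed predicate and unique solutions. They give computability if the space of solutions is effectively compact, and non-uniform computability if it is effectively locally compact. The results of [2] on Banach spaces might suggest that linearity can take the place of local compactness.

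Theorem 4.2 shows that it cannot. Linear equations with unique solutions are as hard as arbitrary closed conditions with unique solutions. The low degree of the Inverse Mapping Theorem depends on the operator being onto the whole space. If its range is only known to contain the range of a second operator, the degree rises from $\mathsf{C}_\mathbb{N}$ to $\mathsf{UC}_{\mathbb{N}^\mathbb{N}}$.

### 8.2. Reverse mathematics.

The Range Inclusion Theorem is usually derived from the Inverse Mapping Theorem in a few lines. Among the five standard systems, the first one that proves it is nevertheless $\mathsf{ATR}_0$. At the same time it has no first-order strength beyond that of $\mathsf{RCA}_0$. Informally, it prevents a model from being exhausted by a single definable construction. The models $\mathrm{ARITH}$ and $\mathrm{HYP}$ are exhausted in this way, whereas the generic models of Section 7 are not.

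We have an exact equivalence with $\mathsf{ATR}_0$ for the sequential forms only. For $\mathsf{CGT}^-$ itself, Corollary 7.3 rules out the five standard systems, and we have not identified a combinatorial principle that is equivalent to it. We also do not know whether $\mathsf{RIT}$ implies $\mathsf{CGT}^-$.
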